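# Kac-Moody groups over valued fields: masures for arbitrary value groups and wild ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We build a masure for every split Kac-Moody group over a field valued in an arbitrary ordered abelian group, and for every almost split Kac-Moody group over a henselian real valued field, with no tameness hypothesis. Two apartments meet in a finite intersection of half-apartments, and every filter has a good fixator. The proof rests on a necessary and sufficient condition for a valuated root datum to have a masure. This condition can fail, which answers a question of C. Charignon in the negative.

## Introduction

Masures were introduced by S. Gaussent and G. Rousseau [GR08] as substitutes for Bruhat-Tits buildings in Kac-Moody theory. The main theorem of [Ro16, 5.16] attaches a masure, in the axiomatic sense of [Ro11], to every split Kac-Moody group over a field with a real valuation. A. Hébert proved that this masure satisfies a stronger intersection axiom and that all its filters have good fixators [He22], [He26]. Its point fixators are described by root groups in [BHR, 2.4]. For almost split groups, Charignon [Ch] and Rousseau [Ro17] obtained a masure when the valuation is real and the group becomes quasi-split over a tamely ramified extension.

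Two restrictions remain, on the value group and on the ramification. For reductive groups, the first was removed in the quasi-split case by Hébert, Izquierdo and Loisel [HIL]. The second is the subject of a conjecture of Tits, settled by Mühlherr, Struyve and Van Maldeghem [MSV], [St14] using the classification.

The purpose of this article is to remove each restriction for Kac-Moody groups (Theorem 5.1). We get a masure for split groups over all valued fields, for quasi-split groups over all henselian fields, and for all almost split groups over henselian real valued fields. Fixators are defined without Mathieu's completions, and no classification of anisotropic kernels is used.

One would like a single statement behind these: that every valuated root datum has a masure, as Bruhat and Tits proved for finite root systems. The question is raised in [Ch, 5.6]. The answer is no, already in type $\widetilde A_1$ with locally compact root groups (Theorem 6.2).

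Part 1 fixes the framework. Part 2 shows that the existence of a masure is equivalent to one uniqueness property (C) of the Iwasawa decomposition. Lemmas 2.2 and 2.3 adapt arguments of [GR08, §3], and the comparison of two opposite retractions is an idea found in Hébert's work.

Part 3 derives (C) from an estimate in highest weight modules, whose use here goes back to [GR08] and [Ro16, §4]. Part 4 treats wild ramification. Its first step uses ideal triangles in a building, as in [MSV], but measures them with roots rather than angles. Its last step is a variant of tame descent (see [Pr01]). The main theorem is assembled in Part 5. The appendix gives the counterexample, based on a construction of twin trees due to Tits.

## 1. Valuated root data

### 1.1 Root data

1) Let $Y$ be a finite dimensional $\mathbb Q$-vector space. Let $(a_i)_{i\in I}$ in $Y^*$ and $(a_i^\vee)_{i\in I}$ in $Y$ be free families such that $(a_j(a_i^\vee))$ is a Kac-Moody matrix. Write $W$ for the Weyl group and $\Phi=\Phi^+\sqcup\Phi^-$ for the real roots.

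Let $(G,(U_a)_{a\in\Phi},Z)$ be a generating root datum [Ro17, §1]. Divisible roots play no role and are omitted. For $\Psi=\pm w\Phi^+$ put $U(\Psi)=\langle U_a\mid a\in\Psi\rangle$, and put $U^\pm=U(\Phi^\pm)$. We use the following standard facts ([Ré02], [AB08, ch. 8]).

2) Each $u\in U_a\setminus\{1\}$ can be written $u=u'm(u)u''$, with $u',u''\in U_{-a}$ and $m(u)$ permuting the root groups like $s_a$. One has $m(u')=m(u'')=m(u^{-1})=m(u)^{-1}$. The group $N$ generated by $Z$ and the $m(u)$ satisfies $N/Z=W$. If $G^\circ=\langle U_a\mid a\in\Phi\rangle$, then $G=G^\circ Z$ and $N\cap G^\circ$ is generated by the $m(u)$.

3) The product map $U^+\times Z\times U^-\to G$ is injective. For $i\ne j$, the groups $U_{a_i}$ and $U_{-a_j}$ commute. The group $L_a=\langle Z,U_{\pm a}\rangle$ equals $U_aZ\sqcup U_am(u)ZU_a$.

4) If $a$ is a simple root of $\Psi$, then $U(\Psi)=U_a\ltimes U(\Psi,a)$, where $U(\Psi,a)=U(s_a\Psi,-a)$ is normalized by $L_a$. If $J\subset I$ is spherical, with Levi subgroup $L_J$, then $U^+=U^J\rtimes(U^+\cap L_J)$, where $U^J$ is normalized by $L_J$.

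### 1.2 The affine apartment

Let $R\neq0$ be a totally ordered $\mathbb Q$-vector space and $\mathbb A=Y\otimes R$. A *valuation* consists of maps $\varphi=\varphi_a:U_a\to R\cup\{\infty\}$, infinite exactly at $1$, and an affine action $\nu$ of $N$ on $\mathbb A$ whose linear part is given by $N\to W$.

For $u\in U_a\setminus\{1\}$, the set $D(u)=\{x\mid a(x)+\varphi(u)\ge0\}$ is a *half-apartment* and its boundary is a *wall*. We require:

- (V0) each $\varphi_a$ takes at least two finite values;
- (V1) $\varphi_a(uv^{-1})\ge\min(\varphi_a(u),\varphi_a(v))$;
- (V2) $D(nun^{-1})=nD(u)$ for $n\in N$, and $m(u)$ fixes the wall of $u$ pointwise.

Thus $u$, $u'$ and $u''$ have the same wall. Put
$$H=\ker\nu,\qquad U_{a,x}=\{u\in U_a\mid a(x)+\varphi(u)\ge0\},\qquad U_x=\langle U_{a,x}\mid a\in\Phi\rangle .$$
For $D\subset\mathbb A$, the group $U_D$ is generated by the root elements $u$ with $D(u)\supset D$.

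**Lemma 1.3** (cf. [BT72, 6.3]). *Let $u\in U_a$ and $v\in U_{-a}$ satisfy $\varphi(u)+\varphi(v)>0$. Then $vu=u_1hv_1$ with $h\in H$, $u_1\in U_a$, $v_1\in U_{-a}$, $\varphi(u_1)=\varphi(u)$ and $\varphi(v_1)=\varphi(v)$.*

*Proof.* Assume $u,v\ne1$ and write $v=v'mv''$. As $\varphi(v'')=-\varphi(v)<\varphi(u)$, the element $v''u$ has the same wall as $v$. Write it $cm'v_1$ as in 1.1.2. Then $vu=(v'mcm^{-1})(mm')v_1$, with $mm'\in H$ and $\varphi(v_1)=\varphi(v)$. The same argument for $u^{-1}v^{-1}$, together with 1.1.3, gives $\varphi(u_1)=\varphi(u)$. ∎

### 1.4 Changing $R$

The theory of non-zero ordered $\mathbb Q$-vector spaces is complete and eliminates quantifiers. So first order facts about real polyhedra with given rational linear parts hold over $R$. Inclusions between such polyhedra persist when $R$ is enlarged.

A point is *generic* if it lies on no wall. Let $x$ belong to a closed polyhedron $D$ with non-empty interior. Choose a basis $(\eta_j)$ of $Y$ with $\eta_1$ pointing from $x$ into the interior of $D$, and adjoin to $R$ infinitesimals $\epsilon_1\gg\epsilon_2\gg\dots>0$. The *perturbation* $x'=x+\sum\epsilon_j\eta_j$ is generic and interior to $D$, and $U_{x'}\subset U_x$.

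### 1.5 Masures

1) Let $x\in\mathbb A$, and let $\eta,\xi\in Y$ each lie in the Tits cone or its opposite. The *chimney germ* $\mathfrak R(x,\eta,\xi)$ is the filter generated by the half-apartments $\{a+k\ge0\}$ such that
$$(a(\xi),\ a(x)+k,\ a(\eta))\ge0\quad\text{lexicographically.}$$
It is *splayed* if $\xi$ has a finite stabilizer in $W$. The case $\xi=0$ accounts for faces.

2) A *masure* is a set covered by *apartments*, each identified with $\mathbb A$ up to the group generated by the reflections in the walls, such that:

- (MA2) For two apartments $A,A'$, the set $A\cap A'$ is a finite intersection of half-apartments of $A$, and some isomorphism $A'\to A$ fixes it.
- (MA3) A splayed chimney germ and any chimney germ lie in a common apartment.

For $R=\mathbb R$ these are the axioms of [He26]. They imply those of an ordered affine masure [Ro16, 5.13], since a finite intersection of half-apartments is convex and contains the enclosure of each filter that it contains.

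3) A *masure of $G$* is a masure on which $G$ acts by automorphisms, with apartments the $g\mathbb A$, such that $N$ acts on $\mathbb A$ by $\nu$ and each root element $u$ fixes $D(u)$.

## 2. Existence of the masure: a criterion

### 2.1 The space $\mathscr I$ and condition (C)

Let $\mathscr I=\mathscr I(G)$ be the quotient of $G\times\mathbb A$ in which $(g,x)\sim(h,y)$ if $y=nx$ and $g^{-1}hn\in U_x$ for some $n\in N$. Consider the condition

> **(C)** If $x\in\mathbb A$, $n\in N$, $u\in U^+\cup U^-$ and $nu\in U_x$, then $nx=x$.

It says that if $nu$ is a product of root elements $u_j$, then $n$ fixes $\bigcap D(u_j)$. By 1.4 it persists when $R$ is enlarged. We assume (C) up to Lemma 2.6.

Then $\mathbb A$ embeds in $\mathscr I$, and $gx\in\mathbb A$ if and only if $g\in NU_x$. Moreover, for every $\Psi$,
$$u\in U(\Psi),\quad x\in\mathbb A,\quad ux\in\mathbb A\quad\Longrightarrow\quad ux=x.\tag{1}$$

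**Lemma 2.2.** *For $g\in G$ there is a finite set of walls such that, for each closed chamber $D$ of this arrangement, $g\in U^+n_DU_D$ for some $n_D\in N$. The same holds with $U^-$.*

*Proof.* This is clear for $g\in Z$, so it suffices to pass from $g$ to $lg$ with $l\in L_a$ and $a$ simple. Suppose $g\in U^+nU_D$. By 1.1.3 and 1.1.4, either $lg\in U^+ZnU_D$, or $lg\in U^+n'vnU_D$ with $n'$ above $s_a$ and $v\in U_a$.

In the second case, if $v\neq1$, cut $D$ by the wall of $n^{-1}vn$. On one piece $D'$ we have $n^{-1}vn\in U_{D'}$. On the other piece $D''$, write $v=v'm(v)v''$. Then $n'v'n'^{-1}\in U^+$ and $n^{-1}v''n\in U_{D''}$. ∎

Hence $\mathscr I=U^\pm\mathbb A$. By (1), the formulas $\rho_\pm(ux)=x$ for $u\in U^\pm$ define retractions $\rho_\pm:\mathscr I\to\mathbb A$.

**Lemma 2.3.** *a) Let $a$ be simple in $\Psi$, $u\in U_a$ and $v\in U(\Psi,a)$. If $uv$ fixes $x\in\mathbb A$, then $u\in U_{a,x}$.*

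*b) Let $x$ be generic, and put $V(\Psi)=HU_x\cap U(\Psi)$. Then $HU_x=V(\Psi)HV(-\Psi)$.*

*Proof.* a) Otherwise $u'$ fixes $x$, so $m(u)u''v$ fixes $x$. As $u''v\in U(s_a\Psi)$, (1) shows that $m(u)$ fixes $x$. This is false, since $x\notin D(u)$.

b) By 1.3, $L=U_{a,x}HU_{-a,x}$ is a group. It normalizes $V(\Psi,a)=HU_x\cap U(\Psi,a)$. By a),
$$V(\Psi)HV(-\Psi)=V(\Psi,a)\,L\,V(-\Psi,-a).$$
This set is stable under left multiplication by $L$, and is unchanged when $\Psi$ is replaced by $s_a\Psi$. Every root is simple in some $W$-conjugate of $\Psi$, so the set is stable under $HU_x$. ∎

Fix $\lambda\in Y^*$ with $\lambda(a_i^\vee)>0$ for all $i$.

**Lemma 2.4.** *For $p\in\mathscr I$ one has $\lambda\rho_+(p)\le\lambda\rho_-(p)$, with equality if and only if $p\in\mathbb A$.*

*Proof.* Write $p=ux$ with $u\in U^+$. Choose $\xi\in Y$ with all $a_i(\xi)>0$, so that $\lambda(w\xi)<\lambda(\xi)$ for $w\ne1$. For $t\ge0$ in $R$ put
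$$\pi(t)=\rho_-(u(x+t\xi))-x-t\xi .$$
By 2.2, $\pi$ is affine on each of finitely many closed intervals covering $t\geq 0$, with velocities of the form $w\xi-\xi$. It vanishes for large $t$, because $u$ then fixes $x+t\xi$. So $\lambda\pi(0)\ge0$.

In case of equality, every $w$ is $1$ and $\pi=0$. A chamber $D$ containing an initial segment of the ray therefore gives $u\in U^-HU_D$. Let $x'$ be a perturbation of $x$ into $D$. By 2.3b, $u\in U^-H(U^+\cap HU_{x'})$. By 1.1.3, $u\in HU_{x'}\subset HU_x$, so $p=x$. ∎

**Proposition 2.5.** *For $g\in G$, the set $\Omega=\{x\in\mathbb A\mid gx\in\mathbb A\}$ is a finite intersection of half-apartments. Moreover $g=uvn$, where $n\in N$, and where $u\in U^+$ and $v\in U^-$ fix $n\Omega$ pointwise. The same holds with the signs exchanged.*

*Proof.* Take one arrangement which satisfies 2.2 for both signs. Applying 2.3b at a generic point of $n_DD$, and changing $n_D$ by an element of $H$, we get $g=u_Dv_Dn_D$ with $u_D\in U^+$ and $v_D\in U^-$.

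Put $f_\pm(x)=\lambda\rho_\pm(gx)$. By 2.4, for every $x\in\mathbb A$,
$$f_+(x)=\lambda\rho_+(v_Dn_Dx)\le\lambda(n_Dx),\tag{2}$$
with equality exactly when $v_D$ fixes $n_Dx$. Equality holds on $D$. So $f_+=\min_D\lambda\circ n_D$ is concave. Symmetrically, $f_-$ is convex.

By 2.4, $\Omega$ is the zero set of $f_--f_+$. This function is convex, non-negative, and affine on each $D$. So $\Omega$ is a convex union of closed faces of a finite arrangement of walls. It is therefore a finite intersection of half-apartments (use 1.4, and (V0) if $\Omega$ is empty).

For some $D$, equality holds in (2) on all of $\Omega$. If not, choose for each $D$ a point of $\Omega$ where (2) is strict. Since $f_+=f_-$ is both concave and convex on $\Omega$, all the inequalities (2) are strict at the barycentre of these points, which is absurd.

For this $D$, the element $v_D$ fixes $n_D\Omega$. By (1), so does $u_D$. ∎

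In particular, the fixed set in $\mathbb A$ of an element $u\in U(\Psi)$ is a finite intersection of half-apartments. It contains a sector of direction $\Psi$, so
$$\text{the roots of these half-apartments lie in }\Psi.\tag{3}$$

**Lemma 2.6.** *If $W$ is finite, any two points of $\mathscr I$ lie in some $g\mathbb A$.*

*Proof.* Let $p\in\mathscr I$. For each $\Psi$ choose $u_\Psi\in U(\Psi)$ with $p\in u_\Psi\mathbb A$. Let $E\subset\mathbb A$ be the union of the fixed sets of the $u_\Psi$. It is a non-empty finite union of closed polyhedra, and it suffices to show that $E=\mathbb A$. If not, connectedness over $\mathbb R$ and 1.4 give a point $x\in E$ with a perturbation $x'\notin E$.

As $W$ is finite, we can choose $g$ with $x,p\in g\mathbb A$ and $g^{-1}p-g^{-1}x$ dominant. Choose $u\in U^+$ with $x'\in gu\mathbb A$. As $U_{x'}\subset U_x$, we also have $x\in gu\mathbb A$. By (1) and (3), $u$ fixes $g^{-1}x$ and $g^{-1}p$. So $gu\mathbb A$ contains $x'$ and $p$. Hence $p=ky$ with $k\in U_{x'}$ and $y\in\mathbb A$.

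Choose $\Psi$ non-negative on $x'-y$, and write $k=v_+hv_-$ as in 2.3b. By (3), $v_-$ fixes $y$, so $p=v_+y$. By (1), $u_\Psi^{-1}v_+$ fixes $y$, and by (3) it fixes $x'$. Thus $u_\Psi$ fixes $x'$, a contradiction. ∎

**Theorem 2.7.** *A root datum with a valuation as in 1.2 has a masure if and only if (C) holds. In that case the masure is unique and equal to $\mathscr I$. It is thick, every filter has a good fixator in the sense of [Ro16, 5.3], and the fixator of $x\in\mathbb A$ is generated by $U_x$ and the fixator of $x$ in $N$.*

*Proof.* Assume (C), and take the restrictions to $\mathbb A$ of the elements of $G^\circ$ as charts. If $g\in G^\circ$ in 2.5, then $n\in N\cap G^\circ$. So the apartment structures are well defined and (MA2) holds.

The decompositions of 2.5 give conditions (GF±) and (TF) of [Ro16] for all filters. Point fixators are described in 2.1. Thickness follows from $\mathbb A\cap u\mathbb A=D(u)$, which comes from (1) and 2.3a.

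For (MA3), we may suppose, up to conjugation and sign, that the splayed germ is $\mathfrak R(x,\eta,\xi)$ with $\xi$ dominant. Then $J=\{i\mid a_i(\xi)=0\}$ is spherical. Let $g\mathfrak R(x_1,\eta_1,\xi_1)$ be the other germ. Adjoin to $R$ a positive infinitesimal $\epsilon$ and an infinitely large element $\tau$, and put
$$x'=x+\epsilon\eta,\qquad p=g(x_1+\epsilon\eta_1+\tau\xi_1).$$
By 2.5, an apartment contains both germs as soon as it contains $p$ and the points $x'+t\xi$ for all large $t$.

Write $p=uq$ with $u\in U^J$ and $q\in L_J\mathbb A$. Lemma 2.6, applied to $L_J$, gives an element $l$ with $q\in l\mathbb A$ which is a product of root elements of $L_J$ fixing $x'$. This $l$ fixes every $x'+t\xi$.

The element $u$ lies in $U(w\Phi^+)$ for all $w\in W_J$. By (3), the roots bounding its fixed set are positive on $\xi$, so $u$ fixes $x'+t\xi$ for large $t$. Thus $ul\mathbb A$ is the required apartment.

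Conversely, let $\mathscr I'$ be a masure of $G$, and let $u\in U^\pm$. Let $f:u\mathbb A\to\mathbb A$ be an isomorphism fixing the intersection. Then $f\circ u$ fixes a sector, so it is the identity. This proves (1) in $\mathscr I'$, and (C) follows.

Finally, consider the natural surjection $\mathscr I\to\mathscr I'$. If $p$ maps to $x\in\mathbb A$, then (1) in $\mathscr I'$ gives $\rho_+(p)=\rho_-(p)=x$. By 2.4, $p=x$. So the surjection is bijective. ∎

## 3. Kac-Moody groups and highest weight modules

Let $K$ be a field with a non-trivial valuation $\omega$ with values in $R$, extended to a separable closure $K_s$. Let $\mathfrak G$ be an almost split Kac-Moody group over $K$ [Ré02, ch. 11]. If $\mathfrak G$ is not split, we assume that $K$ is henselian, so that $\omega$ is Galois invariant.

### 3.1 The relative root datum

1) By [Ro16, 1.3, 1.11, 1.12], an extension of $\mathfrak G(K_s)$ by a central torus embeds in a split Kac-Moody group whose simple roots $\alpha_j$ and simple coroots $\alpha_j^\vee$ are free families. No embedding is needed if the simple roots are already free. Let $\widetilde Y$ be the cocharacter lattice of this group, and let $G$ be the inverse image of $\mathfrak G(K)$ in the central extension.

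2) The group $G$ has a generating root datum, described as follows for a suitable splitting ([Ré02, ch. 12], [Ro17, §2]).

- There is a spherical set $I_0$ of absolute simple roots whose Levi subgroup $\mathbf M$ is a reductive $K$-group, anisotropic modulo its centre. The group $Z$ is the inverse image of $\mathbf M(K)$.
- The set $I$ indexes the Galois $*$-orbits $I_i$ outside $I_0$ for which $I_0\cup I_i$ is spherical.
- The Levi subgroup $\mathbf M_i$ of type $I_0\cup I_i$ is a reductive $K$-group of semisimple $K$-rank one. Its relative root groups are the $U_{\pm a_i}$.

3) Let $Y\subset\widetilde Y\otimes\mathbb Q$ be the subspace where the roots of $I_0$ vanish and the simple roots in any one orbit agree. The root $a_i$ is the restriction of any root of $I_i$. The coroot $a_i^\vee$ spans the intersection of $Y$ with the span of the coroots of $I_0\cup I_i$. Both families are free.

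### 3.2 The action of $N$

For $z\in Z$, define the translation $\nu(z)$ by two conditions: the roots of $I_0$ vanish on it, and $\chi(\nu(z))=-\omega(\chi(z))$ for every character $\chi$ of the Levi subgroup of type $I_0$. It lies in $\mathbb A=Y\otimes R$ by Galois invariance.

If $z\in Z\cap\langle U_{\pm a_i}\rangle$, then $\nu(z)\in Ra_i^\vee$. Indeed, the characters of the Levi subgroup of type $I_0\cup I_i$ are trivial on $z$.

Fix $u_i\in U_{a_i}\setminus\{1\}$ and put $m_i=m(u_i)$. The vector $\nu(m_i^2)\in Ra_i^\vee$ is fixed by $s_i$, hence is zero. Suppose that $s_is_j$ has finite order, and let $b=m_im_j\cdots$ and $b'=m_jm_i\cdots$ be the two braid words. Writing $b=m_iy$ and $b'=ym_k$, we get
$$bb'^{-1}=m_i\cdot ym_k^{-1}y^{-1}\in Z\cap\langle U_{\pm a_i}\rangle .$$
By symmetry, $\nu(bb'^{-1})\in Ra_i^\vee\cap Ra_j^\vee=0$.

So $\nu$ extends to $N$ with $\nu(m_i)=s_i$. Each $m(u)$ acts as a reflection, and we define $\varphi_a(u)$ by requiring its fixed hyperplane to be $\{a+\varphi_a(u)=0\}$. Then (V2) holds, and (V0) follows by conjugating with $a^\vee(K^*)$. It remains to prove (V1) and (C).

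### 3.3 An integrality condition

Let $\lambda$ be a dominant weight vanishing on the coroots of $I_0$. Let $L_{\mathbb Z}(\lambda)\otimes K_s$ be the integrable module of [Ro16, 2.14, 3.14], with highest weight vector $v_\lambda$. Grade it by the restrictions of the weights to $Y$. An element $u\in U_a$ acts as a locally finite sum $\sum_{k\ge0}u^{(k)}$, where $u^{(k)}$ has degree $ka$.

For an operator $g$, let $\Delta(g)$ be the coefficient of $v_\lambda$ in $gv_\lambda$. Thus $\Delta=\lambda(z)$ on $U^-zU^+$. Define $\Delta$ likewise for lowest weight modules.

> **(Int)** In all these modules, for all non-trivial $v_1,\dots,v_r\in\bigcup_iU_{\pm a_i}$ and all $k_j\ge0$,
> $$\omega\,\Delta\big(v_1^{(k_1)}\cdots v_r^{(k_r)}\big)\ \ge\ \sum_j k_j\varphi(v_j).$$

**Proposition 3.4.** *If (Int) holds, the same inequality holds for elements $v_j$ of arbitrary root groups, and (C) holds.*

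*Proof.* Each $n_0\in\langle m_i\rangle$ is a product of elements of the $U_{\pm a_i}$ with $\varphi=0$. Any root element has the form $n_0vn_0^{-1}$ with $v$ in a simple root group. It has the same $\varphi$ as $v$, and its components are the $n_0v^{(k)}n_0^{-1}$. Expanding the $n_0^{\pm1}$ into components proves the first assertion.

Now let $g=v_1\cdots v_r$ with $v_j\in U_{b_j,x}$. Suppose $g=nu$ with $u\in U^+$. Write $n=n_0z$, with $z\in Z$ and $n_0\in\langle m_i\rangle$ above $w\in W$.

A non-zero term in the expansion of $\Delta(n_0^{-1}g)$ satisfies $\lambda+\sum k_jb_j=w\lambda$. As $\varphi(v_j)\ge-b_j(x)$, we get
$$\omega(\lambda(z))=\omega\Delta(n_0^{-1}g)\ge\lambda(x)-\lambda(w^{-1}x).$$
The expansion of $\Delta(g^{-1}n_0)=\lambda(z)^{-1}$ gives the opposite inequality. Hence $\lambda(n^{-1}x)=\lambda(x)$. These $\lambda$ span $Y^*$, so $nx=x$. For $u\in U^-$, use lowest weight modules. ∎

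**Proposition 3.5.** *If $\mathfrak G$ is split or quasi-split, then (V1) and (Int) hold.*

*Proof.* In the split case take $u_i=x_{\alpha_i}(1)$. Then $\varphi(x_\alpha(s))=\omega(s)$ and $x_\alpha(s)^{(k)}=s^ke_\alpha^k/k!$. The divided powers preserve $L_{\mathbb Z}(\lambda)$, which proves the claim.

In the quasi-split case, $I_0$ is empty. Rescale the simple root vectors to get a Chevalley-Steinberg system in each $\mathbf M_i$, and use the corresponding $\mathbb Z$-forms. An element $u\in U_{\pm a_i}$ is a product of commuting Galois conjugates of $x_\alpha(s)$, or of
$$x_\alpha(r)\,x_{\alpha+\bar\alpha}(\pm s)\,x_{\bar\alpha}(\bar r),\qquad r\bar r=s+\bar s .$$
Put $\varphi'(u)=\omega(s)$ in the first case, and $\varphi'(u)=\frac12\omega(s)\le\omega(r)$ in the second.

The computations in $SL_2$ and $SU_3$ ([BT84, 4.1, 4.2], and [HIL] for general $R$) show that $\varphi'$ satisfies (V1) and that $\varphi=\varphi'\mp\varphi'(u_i)$ on $U_{\pm a_i}$. The matrix entries of $u^{(k)}$ have valuation at least $k\varphi'(u)$. Only words of total degree zero matter in (Int), and for them the constants $\mp\varphi'(u_i)$ cancel. ∎

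## 4. Almost split groups over henselian fields

In this part $K$ is henselian and $R=\mathbb R$.

**Proposition 4.1.** *The maps $\varphi_a$ satisfy (V1).*

*Proof.* We may take $a=a_i$. Let $X$ be the Bruhat-Tits building of the split group $\mathbf M_i^{ad}$ over a spherically complete, algebraically closed, real valued extension of $K$. It is a complete CAT(0) space [BT72, §7.5].

Put $e=a^\vee/2$, and scale the metric so that $e$ has length one. The absolute roots take their values on $e$ in $\{0,\pm1,\pm2\}$. Let $\xi_\pm$ be the points at infinity of directions $\pm e$.

a) *Rational lines.* The geodesic lines from $\xi_-$ to $\xi_+$ form a complete CAT(0) space. An anisotropic reductive group over $K$ has a bounded group of rational points [Pr82]. So $\mathbf M(K)$ has bounded orbits on this space, and so does the stabilizer of $\{\xi_+,\xi_-\}$ in $\mathbf M_i(K)$, which contains it with index two. This stabilizer therefore preserves a line $\ell$.

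Identify $\ell$ with $\mathbb R$, oriented towards $\xi_+$, with origin the fixed point of $m_i$. An element $z\in Z$ translates $\ell$ by $a(\nu(z))$. So $m(u)$ acts by $t\mapsto-2\varphi(u)-t$.

An element $u\in U_a\setminus\{1\}$ fixes in $\ell$ exactly a ray $\ell\cap u\ell=[-\psi(u),\infty)$. Clearly
$$\psi(uv)\ge\min(\psi(u),\psi(v)).\tag{4}$$
The group $\mathbf M_i(K)$ is doubly transitive on $\Xi=\{\xi_+\}\cup U_a\xi_-$. Any two points $\xi_j,\xi_k$ of $\Xi$ are joined by a unique translate $\ell_{jk}$ of $\ell$. Choose Busemann functions $b_j$ decreasing towards $\xi_j$, and let $c_{jk}$ be the constant value of $b_j+b_k$ on $\ell_{jk}$.

b) *Triangles are equilateral.* For distinct $\xi_1,\xi_2,\xi_3\in\Xi$, let $p_1$ be the origin of the ray $\ell_{12}\cap\ell_{13}$, and put
$$\varepsilon_1=\tfrac12(c_{12}+c_{13}-c_{23})-b_1(p_1).$$
Define $p_2,p_3,\varepsilon_2,\varepsilon_3$ similarly. The $\varepsilon_j$ do not depend on the normalization of the $b_j$.

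We have $\varepsilon_1+\varepsilon_2=b_1(p_2)-b_1(p_1)$. If this were negative, the segment $[p_1,p_2]$ would lie on all three lines. The three sums $b_j+b_k$, and hence $b_1$, would be constant on it, which is absurd. So $d(p_j,p_k)=\varepsilon_j+\varepsilon_k$.

Take an apartment containing the germs at $p_1$ of the rays towards $\xi_2$ and $\xi_3$. Their directions $e_2,e_3$ are distinct Weyl conjugates of $e$, so they lie in no common closed chamber. Hence some absolute root $\beta$ satisfies $\beta(e_2)\ge1$ and $\beta(e_3)\le-1$.

Retract onto this apartment from a chamber germ at $p_1$. For $j=2,3$, the point $p_j$ goes to $p_1+(\varepsilon_1+\varepsilon_j)e_j$. The segment $[p_2,p_3]$ goes to a broken line whose velocities are conjugates of $e$, on which $|\beta|\le2$. Therefore
$$(\varepsilon_1+\varepsilon_2)+(\varepsilon_1+\varepsilon_3)\le2(\varepsilon_2+\varepsilon_3).$$
Taking for $\varepsilon_1$ the largest of the three numbers shows that they are equal. Write $\varepsilon_{123}$ for their common value.

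c) *Computation.* Take the triple $(\xi_+,\xi_-,u\xi_-)$, with $b_1(t)=-t$ and $b_2(t)=t$ on $\ell$, and $b_3=b_2\circ u^{-1}$. Then $c_{12}=c_{13}=0$. From $u=u'm(u)u''$ we get $\ell_{23}=u'\ell$ and $c_{23}=-2\varphi(u)$. So
$$\varepsilon_1=\varphi(u)-\psi(u).\tag{5}$$

d) *Four points.* Any quadruple of distinct points of $\Xi$ is conjugate to one of the form $(\xi_-,u\xi_-,uv\xi_-,\xi_+)$. By c), the inequality $\varphi(uv)<\min(\varphi(u),\varphi(v))$ is equivalent to
$$c_{13}+c_{24}>\max(c_{12}+c_{34},\ c_{14}+c_{23}).\tag{6}$$
By (4) and (5), it implies $\varepsilon_{134}<\max(\varepsilon_{124},\varepsilon_{234})$.

Condition (6) is independent of the normalization of the $b_j$, and is invariant under cyclic permutation of the four points. If it held, none of the four numbers $\varepsilon_{jkl}$ could be the largest. So (6) never holds. As $\varphi(u^{-1})=\varphi(u)$, this proves (V1). ∎

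**Proposition 4.2.** *If $\omega(K^*)$ is dense in $\mathbb R$, then (Int) holds.*

*Proof.* Let $U_a^0=\{u\in U_a\mid\varphi(u)>0\}$ and $V^\pm=\langle U^0_{\pm a_i}\mid i\in I\rangle$. By 1.3,
$$L_i^0=U^0_{a_i}HU^0_{-a_i}=U^0_{-a_i}HU^0_{a_i}$$
is a group. Let $V_i^\pm$ be generated by the $L_i^0$-conjugates of the $U^0_{\pm a_j}$ with $j\ne i$. Since $HU_{\mp a_i}$ normalizes $U^0_{\pm a_j}$, we have $V^\pm=V_i^\pm U^0_{\pm a_i}$.

So $V^-HV^+=V_i^-L_i^0V_i^+$ is stable under left multiplication by each $L_i^0$. It is therefore a group, and $\omega\Delta=0$ on it.

Take $v_j\in U_{b_j}$ as in (Int), and conjugate $v_j$ by $b_j^\vee(t_j)$ with $t_j\in K^*$. This adds $2\omega(t_j)$ to $\varphi(v_j)$. The value of $\Delta$ on the product of these conjugates is the polynomial
$$P(t)=\sum_k\Delta\big(v_1^{(k_1)}\cdots v_r^{(k_r)}\big)\,t_1^{2k_1}\cdots t_r^{2k_r}.$$
Thus $\omega P(t)=0$ whenever all the numbers $2\omega(t_j)+\varphi(v_j)$ are positive.

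By density, we can make these numbers positive and arbitrarily small, while keeping the valuations of the non-zero terms of $P(t)$ pairwise distinct. Every term then has valuation $\ge0$. Passing to the limit gives (Int). ∎

### 4.3 Buildings of Levi subgroups

Keep the valuation dense, so that 2.7 applies. Let $J\subset I$ be spherical, and let $\mathbf L$ be the corresponding reductive group. Groups such as $U_y$ are taken here inside $L_J$.

1) We have $\mathscr I(L_J)=\mathcal B(\mathbf L)\times V_J$, where $V_J=\bigcap_{i\in J}\ker a_i$. The group $L_J$ translates $V_J$ through the valuations of its characters. By (MA2) and (MA3), $\mathcal B(\mathbf L)$ is a Euclidean building [Pa00].

The action of $N\cap L_J$ on its standard apartment is determined, up to unique isomorphism, by the action of $Z$, and it determines the walls. So, as in [BT84, 4.2.12], the semilinear automorphisms of $\mathbf L$ which preserve $\omega$ act on $\mathcal B(\mathbf L)$.

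2) Order the roots of $\Psi$ along a minimal gallery from $\Psi$ to $-\Psi$, and write $u\in U(\Psi)$ as a product of root elements in this order. If $u$ fixes a point of $\mathbb A$, so does each factor, by repeated use of 2.3a.

3) *Each group $U_y$ is bounded.* Indeed, the root groups generate a Zariski dense subgroup of the product $\mathbf L'$ of the isotropic almost simple factors of $\mathbf L$. For fixed $g_1,g_2$ in this subgroup, the expansion used in 3.4 shows that $g\mapsto\Delta(g_1gg_2)$ is bounded on $U_y$. These functions span the matrix coefficients of the simple $\mathbf L'$-module of highest weight $\lambda$. If $\lambda$ is positive on all simple coroots outside $I_0$, this representation has finite kernel, and the claim follows.

### 4.4 A densely valued extension

Suppose now that $\omega$ is discrete, with uniformizer $\pi$. Let $q=7$ if the residue characteristic is $2$, and $q=2$ otherwise. Put
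$$F=K(\mu_{q^\infty},\pi^{1/q^\infty}),\qquad\Gamma=\mathrm{Gal}(F/K)\subset\mathbb Z_q\rtimes\mathbb Z_q^* .$$
The field $F$ is henselian and densely valued, and $\Gamma$ is topologically finitely generated. The finite quotients of $\Gamma$ have order invertible in the residue field. For $q=7$ this comes from $2^3\equiv1\pmod 7$.

Let $\mathcal B$ and $\mathcal B_i$ be the buildings of $\mathbf M$ and $\mathbf M_i$ over $F$, given by 4.3. The group $\Gamma$ acts on them with open stabilizers.

**Lemma 4.5.** *The group $\Gamma$ fixes exactly one point $z$ of $\mathcal B$.*

*Proof.* A finitely generated group of isometries of a Euclidean building, with a bounded orbit, has a fixed point [St11]. Applied to a dense subgroup of $\Gamma$, this gives existence.

Suppose that $\Gamma$ fixes a non-trivial segment $[z,z']$. We may place it in the standard apartment, with $d=z'-z$ dominant. Let $y$ be its midpoint, and let $\mathbf P$ be the proper parabolic $F$-subgroup of $\mathbf M^{ad}$ defined by $d$.

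By 2.5 and 4.3.2, each $\gamma\mathbf P$ is the conjugate of $\mathbf P$ by a product of root elements $u\in U_b$ which fix $[z,z']$ and have $b(d)<0$. These elements satisfy $b(y)+\varphi(u)>0$.

Take a faithful $K$-representation of $\mathbf M^{ad}$. The group $U_y$ is bounded and $\Gamma$-stable, so over $F$ this representation has an ultrametric norm invariant under $U_y$ and $\Gamma$. For $u$ as above, the element
$$b^\vee(t)\,u\,b^\vee(t)^{-1}=1+\sum_{k\ge1}t^{2k}u^{(k)}$$
is still in $U_y$ when $\omega(t)$ is slightly negative. Choose such a $t$ for which the non-zero terms have distinct operator norms. This gives $\|u-1\|<1$.

Let $K_1\subset F$ be a finite Galois extension of $K$, of degree $n$, over which $\mathbf P$ and the finitely many elements $u$ involved are defined. For $0<c<1$, put
$$M(c)=\{g\in\mathbf M^{ad}(\widehat K_1)\mid\|g-1\|\le c\}.$$
For some $c$, the orbit $M(c)\cdot\mathbf P$ is stable under $\mathrm{Gal}(K_1/K)$.

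The binomial series gives each $g\in M(c)$ an $n$-th root with $\|g^{1/n}-1\|=\|g-1\|$. This root lies in the Zariski closure of $\langle g\rangle$. In positive residue characteristic, it is a limit of powers of $g$. In residue characteristic zero, a polynomial vanishing on $\langle g\rangle$, evaluated on $g^s$, is a convergent series in $s$ with infinitely many zeros in the closed unit disc, so it vanishes identically.

Hence $M(c)/M(c^2)$ is abelian and uniquely $n$-divisible, and so is its quotient by the image of $M(c)\cap\mathbf P$. The $M(c^2)$-orbits in $M(c)\cdot\mathbf P$ form a torsor under this quotient. By averaging, one of these orbits is Galois stable.

Iterating and passing to the limit, we get a proper parabolic subgroup defined over $\widehat K$. A smooth $K$-variety with a $\widehat K$-point has a $K$-point [BLR, §3.6]. This contradicts the anisotropy of $\mathbf M^{ad}$. ∎

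**Proposition 4.6.** *If $\omega$ is discrete, then (C) holds.*

*Proof.* a) The lines of $\mathcal B_i$ joining the points $\xi_\pm$ of directions $\pm a_i^\vee$ are parametrized by the product of $\mathcal B$ and an affine space. Since $\mathbf M_i$ has semisimple $K$-rank one, $\Gamma$ fixes no non-zero vector of this affine space. By 4.5, exactly one of these lines is $\Gamma$-stable. Call it $\ell$. It is fixed pointwise by $\Gamma$, and by uniqueness it is preserved by $Z$ and $m_i$. We use the notation of 4.1 for this line.

Consider a triple in $\Xi$. Take $p\neq p_1$ on $[p_1,\xi_3)$, so close to $p_1$ that one apartment contains $[p_1,p]$ and $[p_1,\xi_2)$. The ray $[p,\xi_2)$ is $\Gamma$-fixed. It eventually runs along a unique line joining $\xi_1$ to $\xi_2$. That line is $\Gamma$-stable, so it is $\ell_{12}$.

Thus the parallel rays $[p,\xi_2)$ and $[p_1,\xi_2)$ overlap. As $p\notin\ell_{12}$, this forces $p_1\in[p,\xi_2)$. So $[p_1,\xi_2)\cup[p_1,\xi_3)$ is a $\Gamma$-fixed geodesic line, and it equals $\ell_{23}$.

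The point $p_1$ then lies on all three lines, so $\varepsilon_1=0$. By (5), $\psi=\varphi$. In other words, $U_{a_i,x}$ fixes the point $a_i(x)$ of $\ell$. Conjugating by $m_i$ gives the same statement for $U_{-a_i,x}$.

b) Choose the root datum over $F$ so that $\mathbf M$ and the $\mathbf M_i$ are standard, $U^\pm\subset U_F^\pm$, and $z$ lies in the standard apartment of $\mathcal B$. Let $E\subset\mathbb A_F$ be the inverse image of $z$. It is an affine subspace whose direction contains $\mathbb A$. By the uniqueness of $z$, the group $N$ acts affinely on $E$. By 4.3.1, $Z$ acts there through $\nu$.

The simple roots over $F$ are free, so some $o\in E$ projects to the origin of $\ell$ in every $\mathcal B_i$. By a) and (1), $U_{\pm a_i,x}$ fixes $o+x$ in the masure over $F$. In particular $m_i$ fixes $o$, and the map $x\mapsto o+x$ is $N$-equivariant. So all of $U_x$ fixes $o+x$.

If $nu\in U_x$ with $u\in U^\pm$, then $u(o+x)=o+n^{-1}x\in\mathbb A_F$. By (1) over $F$, we get $nx=x$. ∎

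## 5. The masure of a Kac-Moody group

**Theorem 5.1.** *Let $\mathfrak G$ be an almost split Kac-Moody group over a field $K$, with a non-trivial valuation taking its values in a totally ordered $\mathbb Q$-vector space $R$. Suppose that one of the following holds:*

- *a) $\mathfrak G$ is split;*
- *b) $\mathfrak G$ is quasi-split and $K$ is henselian;*
- *c) $K$ is henselian and $R=\mathbb R$.*

*Then $\mathfrak G(K)$ acts on a thick masure, transitively on its apartments, and it induces the isomorphisms of (MA2). Every filter has a good fixator. The fixator of a point $x$ of the standard apartment is generated by $U_x$ and the fixator of $x$ in $N$. For $R=\mathbb R$, this is an ordered affine masure in the sense of [Ro11].*

*Proof.* In cases a) and b), (V1) and (C) follow from 3.5 and 3.4. In case c), (V1) is 4.1, and (C) follows from 4.2 and 3.4, or from 4.6. So 2.7 applies to $G$.

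Let $V_0\subset\mathbb A$ be spanned by the cocharacters of the central torus of 3.1.1. All roots vanish on $V_0$. So $V_0$ acts on $\mathscr I$ by $(g,x)\mapsto(g,x+v)$, commutes with $G$, and stabilizes every apartment. As in [He26], we pass to the quotient $\mathscr I/V_0$. The group $\mathfrak G(K)$ acts on it, and it inherits (MA2), (MA3), 2.5 and the description of point fixators. ∎

**Remarks 5.2.** 1) Every ordered abelian group embeds in an ordered $\mathbb Q$-vector space. So a) and b) put no restriction on the value group. In c) there is no condition on the residue field or on the splitting field.

2) We do not treat groups which are not quasi-split over fields whose valuation has rank greater than one. The limiting arguments of 4.2 and 4.5 use real values.

## 6. Appendix: a valuated root datum without a masure

### 6.1 Construction

1) Let $K$ be a real valued field with ring of integers $\mathcal O$. Suppose given a homomorphism $\theta:K^*\to\mathcal O^*$ and an element $\epsilon\in K^*$ such that
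$$r=\omega(\epsilon)>0,\qquad\omega(\theta(1+\epsilon)-1)<r/2 .$$
One example is $\mathbb Q$ with the $3$-adic valuation, $\theta$ the sign, and $\epsilon=-3$.

Another is $K=\mathbb F_2(\!(\pi)\!)$, for which $K^*=\pi^{\mathbb Z}\times\prod_{j\text{ odd}}(1+\pi^j)^{\mathbb Z_2}$. Take $\epsilon=\pi^3$ and a continuous $\theta$ with $\theta(1+\pi^3)=1+\pi$.

2) The following construction is a case of that of Tits ([Ti90, §9], see also [AR09]). Let $T$ be the group of $K$-points of the usual three-dimensional torus of type $\widetilde A_1$, with simple roots $a_0,a_1$, and put $\delta=a_0+a_1$. Choose a character $\varpi$ with $\varpi(a_0^\vee)=1$ and $\varpi(a_1^\vee)=0$. Put $\chi_0=a_0$ and $\chi_1=a_1\cdot(\theta\circ\varpi)$.

Let $t\in T$ act on $SL_2(K)$ as conjugation by $\mathrm{diag}(\chi_i(t),1)$. Since $\chi_i(a_i^\vee(c))=c^2$, we may identify $\mathrm{diag}(c,c^{-1})$ with $a_i^\vee(c)$ in $SL_2(K)\rtimes T$. This gives a group $L_i$, with root groups $U_{\pm a_i}$ and monomial subgroup $N_i=T\sqcup m_iT$.

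Put $N=N_0*_TN_1$, so that $N/T=W$. The group $W$ acts freely on $\Phi$, with orbits $Wa_0$ and $Wa_1$. Induction from $T$ to $N$ therefore extends the $U_{\pm a_i}$ to a family $(U_a)_{a\in\Phi}$ permuted by $N$.

3) Put $A_i=\bigoplus_{k\ge0}U_{a_i+k\delta}$ and $B=(A_0*A_1)\rtimes T$. We have $A_0=U_{a_0}\times m_0(A_1)$. The kernel of $A_0*A_1\to U_{a_0}$ is the free product of $m_0(A_1)$ and the $uA_1u^{-1}$ for $u\in U_{a_0}$.

These factors are indexed by $L_0/TU_{-a_0}$. Letting $U_{-a_0}$ act trivially on $A_1$, we get an induced action of $L_0$ on their free product. The resulting semidirect product $P_0$ contains $B$. Define $P_1$ symmetrically, and put $G=P_0*_BP_1$.

In $G$, the element $m_i$ permutes the $U_a$ with $a\in\Phi^+\setminus\{a_i\}$ as prescribed in 2). So conjugation by $N$ embeds the whole family $(U_a)$ in $G$. A prenilpotent pair of roots is conjugate into one of the sets $a_i+\mathbb N\delta$, so its root groups commute. Finally $U_{-a_i}\cap B=1$. Thus we have an RGD system [AB08, §8.6] with trivial commutation relations, hence a generating root datum.

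4) Since $\omega\circ\chi_i=\omega\circ a_i$, the usual formulas of the split case [Ro16, 4.2] define $\nu$ and $\varphi$, and (V0), (V1), (V2) hold. The commutator axiom of [Ch] and [Ro17] holds trivially. So $\varphi$ is also a valuation in their sense.

**Theorem 6.2.** *For this valuated root datum, the map $\mathbb A\to\mathscr I$ is not injective, even after passing to the essential quotient of $\mathbb A$. So the datum has no masure, and no good family of parahoric subgroups in the sense of [Ch].*

*Proof.* We use the same letter for a point of $\mathbb A$ and for its image in $\mathscr I$. Choose $y$ with $a_0(y)=r$ and $a_1(y)=-r/2$, so that $a_0(s_1y)=0$. Let $v=x_{a_1}(1)=v'm(v)v''$. As $v''$ fixes $y$, the point $p=vy$ also equals $v'(s_1y)$.

The elements of $U_{-a_0}$ with $\varphi\ge r$ fix $y$ and commute with $v$. The elements of $U_{a_0}$ with $\varphi\ge0$ fix $s_1y$ and commute with $v'$. So all these elements fix $p$. The identity
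$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\epsilon&1\end{pmatrix}=\begin{pmatrix}1&0\\\frac{\epsilon}{1+\epsilon}&1\end{pmatrix}\begin{pmatrix}1+\epsilon&0\\0&\frac1{1+\epsilon}\end{pmatrix}\begin{pmatrix}1&\frac1{1+\epsilon}\\0&1\end{pmatrix}$$
then shows that $h=a_0^\vee(1+\epsilon)$ fixes $p$.

As $h\in H$, it also fixes $y$. So the element
$$u=v^{-1}hvh^{-1}=x_{a_1}\big((1+\epsilon)^{-2}\theta(1+\epsilon)-1\big)$$
fixes $y$. But $\varphi(u)<r/2$, that is, $a_1(y)+\varphi(u)<0$. Hence $u'$ and $u''$ fix $y$, and so does $m(u)$.

Thus $y$ has the same image in $\mathscr I$ as its reflection in the wall of $u$, although $a_1$ takes different values at these two points. Equivalently, $U_y$ contains an element of $N$ which moves $y$ in the essential apartment. This is impossible in a masure, and it is excluded by the definition of a good family of parahoric subgroups. ∎
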